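\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Gtil}{\widetilde G}
\newcommand{\Gad}{G^{\rm ad}}
\newcommand{\Csc}{C^{\rm sc}}
\newcommand{\Bb}{\overline B}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
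\theoremstyle{remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{examples}[lemma]{Examples}

\begin{document}

\title[Infinite class sets of reductive group schemes]{Infinite class sets of reductive group schemes and the failure of Condition (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finitely generated field which is neither finite nor global. We show that every curve over $k$ carries a simply connected group whose class set is infinite over every nonempty affine open subset. Thus Condition (T) of Chernousov, Rapinchuk and Rapinchuk, which was expected to hold for all reductive groups over such curves, is false. Counterexamples occur in every Killing--Cartan type. For divisorial sets of places in Kronecker dimension at least three, we show that tori are the only connected reductive groups satisfying the condition.
\end{abstract}

\maketitle

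\section{Introduction}

Let $S$ be the spectrum of a noetherian normal domain with fraction field $K$ and let $S_0$ be its set of points of codimension one. For $v\in S_0$, write $\cO_v\subset K_v$ for the completed local ring and its fraction field. Let $\bA_S$ be the restricted product of the fields $K_v$ with respect to the rings $\cO_v$, and put $\bA_S(S)=\prod_v\cO_v$. The class set of an affine $S$-group scheme $G$ of finite type is
$$
C(G)=G(K)\backslash G(\bA_S)/G(\bA_S(S)).
$$
When $S$ is the spectrum of a ring of integers in a global field, this set is finite \cite{bor,con}. For reductive $G$, C.~Gonz\'alez-Avil\'es \cite{ga} compared it with an abelian group $C_{\rm ab}(G)$ defined by abelian cohomology. If $K$ has no real primes, then $C(G)$ maps onto $C_{\rm ab}(G)$, and the map is bijective when the simply connected cover $\Gtil$ of the derived group has strong approximation (\cite{ga}, Theorem 3.11 and Remark 3.12(b)). The latter property holds once a suitable prime has been removed. So the nonabelian part of $C(G)$ disappears when $S$ is shrunk, and after further shrinking so does the rest.

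It is natural to ask how much of this survives over finitely generated fields. Finiteness does not, but Picard groups are still finitely generated and can be killed by shrinking. V.~Chernousov, A.~Rapinchuk and I.~Rapinchuk \cite{crr} proposed to take this last property as the higher-dimensional form of the finiteness of class numbers. Let $V$ be a set of discrete valuations of $K$ such that each element of $K^*$ is a unit at almost all of them. A faithful representation of a $K$-group $G$ determines groups $G(\cO_v)$, and hence a class set $C(G,V')$ for each $V'\subset V$. The group $G$ satisfies {\it Condition} (T) if $C(G,V\setminus\Sigma)$ is a single point for some finite set $\Sigma$. Two choices of $V$ are of interest. A {\it divisorial} set consists of the prime divisors of a normal model of $K$ of finite type over $\bz$. The dimension of such a model is the {\it Kronecker dimension} of $K$. The {\it geometric} set of $K=k(C)$ consists of the closed points of a smooth curve $C$ over a finitely generated field $k$.

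Condition (T) holds for tori (\cite{rr2}, Proposition 3.1). For geometric sets it holds for split groups (\cite{crr}, \S4), for constant groups over the affine line \cite{rara,gil}, and for simply connected groups with isotropic simple factors \cite{har,ps}. The survey \cite{rr1}, \S6, records the expectation that it holds for {\it all} reductive groups in two situations: for divisorial sets of two-dimensional global fields, and for geometric sets over arbitrary finitely generated fields $k$.

We show that the second expectation is false over every $k$ which is neither finite nor global, and on every curve. Say that $G$ has {\it permanently infinite class set} with respect to $V$ if $C(G,V\setminus\Sigma)$ is infinite for every finite $\Sigma$. This does not depend on the chosen representation.

\begin{theorem} {\rm(=Theorem \ref{main})} Let $k$ be a finitely generated field of Kronecker dimension $d\geq2$ and let $C$ be a smooth geometrically integral curve over $k$. Every split semisimple group of rank $r$, where $1\leq r<d$, has a $k(C)$-form with permanently infinite class set for the geometric set of places. If $C$ is projective of positive genus, the form can be taken to be defined over $k$.
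\end{theorem}

The case $r=1$ applies to every $k$ that is neither finite nor global. The next result shows that very ordinary groups already provide examples, of unbounded rank when $d=2$.

\begin{theorem} {\rm(=Theorem \ref{cyclic})} Let $k$ be as above, let $v$ be a divisorial valuation of $k$ with uniformizer $t$, and let $k'/k$ be a nontrivial cyclic extension in which $v$ is inert. Let $D$ be the cyclic algebra $(k'/k,\sigma,t)$. If $C$ is a smooth projective curve of positive genus with good reduction at $v$, then ${\rm SL}_1(D)$, ${\rm GL}_1(D)$ and ${\rm PGL}_1(D)$ have permanently infinite class sets for the geometric set of places of $k(C)$.
\end{theorem}

For instance, the spinor genus of the sum of three squares contains infinitely many classes over every nonempty affine open subset of the curve $y^2+y=x^3$ over $\bq(s)$. In all our examples the infinitely many classes come from $C(\Gtil)$, so abelian cohomology does not distinguish them.

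For divisorial sets, Condition (T) was not expected to hold in general. We determine exactly when it does in Kronecker dimension at least three.

\begin{theorem} {\rm(=Theorem \ref{divisorial})} Let $V$ be a divisorial set of places of a finitely generated field $K$ of Kronecker dimension at least $3$. A connected reductive $K$-group satisfies Condition {\rm(T)} if, and only if, it is a torus. Every other such group has permanently infinite class set.
\end{theorem}

Our results leave open the case of two-dimensional global fields, for both kinds of sets $V$. See Remark \ref{limits}(b).

The first two theorems rest on a new abelian approximation to $C(G)$, constructed in Section 3. Suppose that $G$ is anisotropic at a valuation $w$ of $K$ which is nontrivial on $k$, and that its reduction at $w$ is a torus. Taking leading terms of lattices gives a map from $C(G)$ to a quotient, by the Weyl group, of a product of Picard groups of a curve over the residue field. We show that, up to isogeny, the image contains a Prym variety, even if $G$ is simply connected (Theorem \ref{reduction}). In Section 4 we choose $w$ so that the residue field of $k$ is an {\it infinite} algebraic extension of a finite field. The points of the Prym variety then form an infinite torsion group, and removing finitely many points from the curve kills only a finite part of it.

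Leading terms are a classical tool for exhibiting nonfree projective ideals; see Ojanguren--Sridharan \cite{os} and Stafford \cite{sta}. Yamasaki \cite{yam} related cancellation to strong approximation for division algebras over general Dedekind domains. Hu, Liu and Tian (\cite{hlt}, Theorem 4.2) used degrees of polynomials to show that strong approximation can fail over $k[x]$. Their group is anisotropic at the place which is removed, as in the classical definite case. Our examples persist however many split places are removed.

\section{Preliminaries}

Let $G$ be a reductive group scheme over $S=\spec R$. We write $\Gad$ for its adjoint group and $\Csc(G)$ for the image of $C(\Gtil)\to C(G)$. The map $\Csc(G)\to\Csc(\Gad)$ is surjective. Further, forgetting components of adeles gives a surjection $C(G,V')\to C(G,V'')$ whenever $V''\subset V'$, and any two integral structures on $G_K$ agree at almost all places. We obtain the following.

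\begin{lemma}\label{shrink}
Suppose that $V$ differs from $S_0$ by a finite set, and that every nonempty open subset of $S$ contains a nonempty affine open subset over which $\Csc(\Gad)$ is infinite. Then $G_K$ has permanently infinite class set with respect to $V$. Moreover, $\Csc(G)$ is infinite over every nonempty affine open subset of $S$. \qed
\end{lemma}

Let $R'$ be a connected finite \'etale Galois $R$-algebra with group $\Delta$ and fraction field $L$. Let $T$ be a maximal torus of $\Gad$ {\it split by $R'$}. By this we mean that $(\Gad,T)_{R'}$ has been identified with a Chevalley group scheme and its standard torus. We write $\Phi$ for the root system, $W$ for the Weyl group, $N$ for the normalizer of $T$ and $u_\alpha$ for the root homomorphisms, both in $\Gad$ and in $\Gtil$. Then
$$
\fg:={\rm Lie}(\Gad)\otimes_RR'=(X_*(T)\otimes R')\oplus\bigoplus_{\alpha\in\Phi}R'E_\alpha,
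$$
where $E_\alpha=du_\alpha(1)$. The group $\Delta$ acts semilinearly on $\fg$, and $\delta E_\alpha\in R'^*E_{\delta\alpha}$ for $\delta\in\Delta$. Every root is $W$-conjugate to a simple root, and is therefore a primitive element of the root lattice $X^*(T)$.

To $g\in G(\bA_S)$ we attach the $R'$-lattice
$$
M(g)=\{X\in\fg_L: X\in\Ad(g_v)(\fg\otimes_{R'}\cO_{\fP})\text{ for all $v\in S_0$ and all $\fP\mid v$}\}.
$$
It is reflexive and $\Delta$-stable, and
\begin{equation}\label{lattice}
M(\gamma gu)=\Ad(\gamma)M(g)\qquad(\gamma\in G(K),\ u\in G(\bA_S(S))).
\end{equation}

Now let $w\colon L^*\to\bR$ be a valuation, not necessarily discrete, with valuation ring $\cO_w$. A point $x\in X_*(T)\otimes\bR$ defines an additive norm on $\fg_L$,
$$
\nu_x\Big(H+\sum a_\alpha E_\alpha\Big)=\min\big\{w(H),\ w(a_\alpha)+\alpha(x)\ (\alpha\in\Phi)\big\},
$$
where $w(H)$ is the least valuation of a coordinate of $H$ in a basis of $X_*(T)$. The group $\Gad(L)$ acts on norms by $(\gamma\nu)(X)=\nu(\Ad(\gamma)^{-1}X)$. The subgroup $N(L)$ permutes the norms $\nu_x$.

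Let $J_x$ be the set of those $j\in\Gad(L)$ for which there exists $t\in T(\cO_w)$ with
\begin{equation}\label{J}
\nu_x(\Ad(j)X-\Ad(t)X)>\nu_x(X)\qquad\text{for all }X\neq0.
\end{equation}
It is a subgroup of $\Gad(L)$ which fixes $\nu_x$. It contains $T(\cO_w)$. It also contains $u_\alpha(c)$ whenever $w(c)+\alpha(x)>0$, because $\Ad u_\alpha(c)=\sum_ic^iE_\alpha^{(i)}$, where $E_\alpha^{(i)}$ has an integral matrix and shifts weights by $i\alpha$.

Suppose that $\alpha(x)\notin w(L^*)$ for all $\alpha\in\Phi$, and let $I$ be the group generated by the elements just listed. The Bruhat decomposition for valued root data, which is valid for nondiscrete valuations (\cite{bt}, Th\'eor\`eme (7.3.4)), states that $\Gad(L)=I\,N(L)\,I$. In particular,
\begin{equation}\label{bruhat}
\Gad(L)=J_x\,N(L)\,J_x.
\end{equation}

\section{Reduction of class sets}

In this Section $R$ is a Dedekind domain, $G$ is not a torus, and $w$ is a $\Delta$-invariant real valuation of $L$. A bar denotes reduction to the residue field $\overline L$. Set
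$$
B=\{f\in R':w(f)\geq0\},\quad B^+=\{f\in R':w(f)>0\},\quad \Bb=B/B^+.
$$
We make the following assumptions.
\begin{enumerate}
\item[(H1)] $w(L^*)=w(R^*)$.
\item[(H2)] $\Bb$ is a Dedekind domain.
\item[(H3)] $X_*(T)^\Delta=0$, and there exists a point $x$ such that $\nu:=\nu_x$ is $\Delta$-invariant and $\alpha(x)\notin w(L^*)$ for all $\alpha\in\Phi$.
\end{enumerate}
By (H1), every element of $L^*$ becomes a $w$-unit after multiplication by a unit of $R$. It follows that $\overline L$ is the fraction field of $\Bb$.

\begin{lemma}\label{bounded}
Every $\gamma\in\Gad(K)$ fixes $\nu$. Further, there exist $\omega\in W$ and elements $c_\alpha\in L^*$ such that
\begin{equation}\label{monomial}
\nu\big(\Ad(\gamma)E_\alpha-c_\alpha E_{\omega\alpha}\big)>\alpha(x)\qquad(\alpha\in\Phi).
\end{equation}
\end{lemma}

\begin{proof}
Write $\gamma=inj$ as in \eqref{bruhat}, and let $n\nu=\nu_y$. Then $\gamma\nu=i\nu_y$, and this norm is $\Delta$-invariant. Let $\delta\in\Delta$. Since $\delta$ fixes $\nu_x$, it preserves $J_x$ and carries $\nu_y$ to $\nu_{y'}$, where $y'=x+\delta(y-x)$. Hence $i\nu_y=\delta(i)\nu_{y'}$. So $i'=\delta(i)^{-1}i\in J_x$ satisfies $\nu_{y'}(\Ad(i')X)=\nu_y(X)$ for all $X$.

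By \eqref{J}, the coefficient of $E_\alpha$ in $\Ad(i')E_\alpha$ is a $w$-unit. Therefore
$$
\alpha(y)=\nu_{y'}(\Ad(i')E_\alpha)\leq\alpha(y').
$$
As this holds for all roots, $y=y'$. Thus $y-x$ is fixed by $\Delta$, and $y=x$ by (H3). Consequently $n$ and $\gamma$ fix $\nu$, and \eqref{monomial} follows from \eqref{J}, with $\omega$ the image of $n$.
\end{proof}

For an $R'$-lattice $M\subset\fg_L$ and a root $\alpha$, define
$$
\fa_\alpha(M)=\{\bar a: a\in\cO_w\text{ and }\nu(X-aE_\alpha)>\alpha(x)\text{ for some }X\in M\}.
$$
This is a $\Bb$-submodule of $\overline L$. By (H1) there exists $f\in R'$ with $w(f)=0$ and $f\fg\subset M\subset f^{-1}\fg$. For any such $f$,
\begin{equation}\label{sandwich}
\bar f\,\Bb\subset\fa_\alpha(M)\subset\bar f^{-1}\Bb.
\end{equation}
So $\fa_\alpha(M)$ is a fractional ideal of $\Bb$.

\begin{definition}
A class $c\in\pic\Bb$ is {\it movable} if there exists a nonzero $\bar b\in\Bb$ such that the elements $\delta\bar b$ $(\delta\in\Delta)$ are pairwise coprime and $\bar b\Bb=\fa\fa'$, where $\fa$ and $\fa'$ are coprime ideals and $[\fa]=c$.
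\end{definition}

We let $W$ act on $(\pic\Bb)^\Phi$ by permuting the factors.

\begin{theorem}\label{reduction}
Assume {\rm(H1)--(H3)}.
\begin{enumerate}
\item[(i)] The rule $g\mapsto\big([\fa_\alpha(M(g))]\big)_{\alpha\in\Phi}$ induces a map
$$
{\rm sp}\colon C(G)\to(\pic\Bb)^\Phi/W.
$$
\item[(ii)] If $\lambda$ lies in the coroot lattice and $c\in\pic\Bb$ is movable, then ${\rm sp}(\Csc(G))$ contains the orbit of
$$
\Big(\sum_{\delta\in\Delta}\langle\alpha,\delta\lambda\rangle\,\delta c\Big)_{\alpha\in\Phi}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\gamma\in G(K)$, and let $\omega$ and $c_\alpha$ be as in Lemma \ref{bounded}. Write $c_\alpha=\epsilon c'$ with $\epsilon\in R^*$ and $w(c')=0$. Since $\gamma$ fixes $\nu$, we have $w(\epsilon)+(\omega\alpha)(x)=\alpha(x)$. If $X\in M$ and $\nu(X-aE_\alpha)>\alpha(x)$, where $a\in\cO_w$, then
$$
\nu\big(\epsilon^{-1}\Ad(\gamma)X-ac'E_{\omega\alpha}\big)>(\omega\alpha)(x).
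$$
Hence $\bar c'\fa_\alpha(M)\subset\fa_{\omega\alpha}(\Ad(\gamma)M)$. The same argument for $\gamma^{-1}$ gives the opposite inclusion. Assertion (i) now follows from \eqref{lattice}.

The argument applies equally to $\delta\in\Delta$ in place of $\gamma$. In that case $c'$ is a unit of $B$, so that
\begin{equation}\label{galois}
\fa_{\delta\alpha}(M)=\delta\,\fa_\alpha(M)\qquad\text{if $M$ is $\Delta$-stable.}
\end{equation}

(ii) Let $\bar b\Bb=\fa\fa'$ be as in the definition, and lift $\bar b$ to $b\in B$. We will modify the trivial adele along the divisor of $b$. The modification will be close to $\lambda(b)$ near $\fa$ and close to $1$ near $\fa'$.

\smallskip
{\it Step 1: localization.} For $\delta\neq\delta'$, the ideal $(\delta b,\delta'b)$ of $B$ contains an element of $1+B^+$. Let $f\in R$ be the product of the norms of these elements. Then $w(f-1)>0$, so inverting $f$ changes neither $\Bb$ nor the ideals $\fa_\alpha(M)$. An adele over $R[1/f]$ extends by $1$ to an adele over $R$. We may therefore assume that the elements $\delta b$ are pairwise coprime in $R'$. Write $z=\prod_\delta\delta b=bz'$.

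\smallskip
{\it Step 2: a path from $1$ to $\lambda(b)$.} The usual identities in ${\rm SL}_2$ express $\lambda(b)\in\Gtil(R'[1/b])$ as a product $\prod_iu_{\alpha_i}(c_i)$ with $c_i\in\bz[b^{\pm1}]$. Set $p(t)=\prod_iu_{\alpha_i}(tc_i)$, so that $p(0)=1$ and $p(1)=\lambda(b)$. Choose $m\geq1$ such that $|\langle\alpha,\lambda\rangle|\leq m$ for all $\alpha$, and such that the matrices $b^m\Ad p(t)^{\pm1}$ have entries in $\bz[b,t]$. Then
\begin{equation}\label{path}
\Ad p(t)^{\pm1}=(1-t)+t\Ad\lambda(b)^{\pm1}+t(1-t)Q_\pm(t),
\end{equation}
where $b^mQ_\pm(t)$ has entries in $\bz[b,t]$.

\smallskip
{\it Step 3: an approximate idempotent.} Choose $e\in B$ with
\begin{equation}\label{idem}
\bar e\equiv1\pmod{\fa^{2m}},\qquad\bar e\equiv0\pmod{\fa'^{\,2m}}.
\end{equation}
Then $e(1-e)\in b^{2m}B+\eta$ for some $\eta\in B^+$. Let $P\in\bz[t]$ be congruent to $0$ modulo $t^n$ and to $1$ modulo $(1-t)^n$. Replacing $e$ by $P(e)$ preserves \eqref{idem} and replaces $\eta$ by an element of $\eta^nB$. Since $w$ is real-valued, we may thus assume that
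$$
w(\eta)>2\max_{\alpha\in\Phi}|\alpha(x)|.
$$
Set $h=p(e)\in\Gtil(R'[1/b])$ and
$$
F_\pm=(1-e)+e\Ad\lambda(b)^{\pm1}+\eta\,Q_\pm(e).
$$
By \eqref{path},
\begin{equation}\label{congr}
\Ad(h)^{\pm1}-F_\pm\in b^m\End_{R'}(\fg).
\end{equation}
The entries of $Q_\pm(e)$ lie in $\cO_w$, because $w(b)=0$. The bound on $w(\eta)$ therefore gives
\begin{equation}\label{small}
\nu(\eta\,Q_\pm(e)X)>\nu(X)\qquad(X\neq0).
\end{equation}
The remaining part of $F_\pm$ multiplies $E_\alpha$ by $s_\pm=(1-e)+eb^{\pm\langle\alpha,\lambda\rangle}$. For every prime $\fq$ of $\Bb$ dividing $\bar b$, \eqref{idem} shows that
\begin{equation}\label{order}
\ord_\fq\bar s_\pm=\pm\langle\alpha,\lambda\rangle\ord_\fq\fa.
\end{equation}
Indeed, if $\fq\mid\fa$, then the second summand of $\bar s_\pm$ has strictly smaller order than the first. If $\fq\mid\fa'$, then the first summand is a unit and the second vanishes at $\fq$.

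\smallskip
{\it Step 4: the adele.} Let $\fP$ be a prime of $R'$ containing $b$, and let $v$ be the prime of $R$ below it. By Step 1, $v$ splits completely in $R'$ and $\fP$ is the only prime above $v$ containing $b$. In particular $K_v=L_\fP$. Set $g_v=h\in\Gtil(L_\fP)$ for these $v$, and $g_v=1$ for all others. Let $M=M(g)$. Then $M_\fP=\Ad(h)\fg_\fP$ for $\fP\ni b$. Since $M$ is $\Delta$-stable, $z^m\fg\subset M\subset z^{-m}\fg$.

We claim that
\begin{equation}\label{claim}
\ord_\fq\fa_\alpha(M)=\langle\alpha,\lambda\rangle\ord_\fq\fa\qquad\text{for all }\fq\mid\bar b.
\end{equation}
Fix such a $\fq$. Note that $\bar z'$ is a unit at $\fq$.

Consider first $X=z'^{\,m}F_+E_\alpha$. At a prime $\fP\ni b$ we have $b^m\fg\subset M_\fP$, so $X\in M_\fP$ by \eqref{congr}. At any other prime $\fP$, the vector $F_+E_\alpha$ is integral and $z'^{\,m}\fg\subset M_\fP$. Thus $X\in M$. By \eqref{small}, $\bar z'^{\,m}\bar s_+\in\fa_\alpha(M)$. With \eqref{order}, this proves the inequality $\leq$ in \eqref{claim}.

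Conversely, let $X\in M$ and $a\in\cO_w$ satisfy $\nu(X-aE_\alpha)>\alpha(x)$. The vector $\Ad(h)^{-1}X$ is integral at the primes containing $b$. So is $F_-X$, by \eqref{congr} and because $X\in z^{-m}\fg$. Since $F_-X\in\fg[1/z]$, it follows that $F_-X\in\fg[1/z']$. By \eqref{small}, the coefficient of $E_\alpha$ in $F_-X$ lies in $\cO_w$ and reduces to $\bar s_-\bar a$. Hence $\bar s_-\bar a\in\Bb[1/\bar z']$, and \eqref{order} gives $\ord_\fq\bar a\geq\langle\alpha,\lambda\rangle\ord_\fq\fa$. This proves \eqref{claim}.

By \eqref{sandwich}, $\fa_\alpha(M)$ has order zero at the primes not dividing $\bar z$. By \eqref{galois} and \eqref{claim}, its order at $\delta\fq$, where $\fq\mid\bar b$, is $\langle\alpha,\delta\lambda\rangle\ord_\fq\fa$. Therefore
$$
\fa_\alpha(M)=\prod_{\delta\in\Delta}(\delta\fa)^{\langle\alpha,\delta\lambda\rangle},
$$
which proves (ii).
\end{proof}

\begin{lemma}\label{prym}
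Let $\kappa$ be an algebraic extension of a finite field. Suppose that $\Bb$ is the coordinate ring of a smooth integral affine $\kappa$-curve, on which $\Delta$ acts faithfully by $\kappa$-automorphisms. Let $X$ be the smooth completion of this curve.
\begin{enumerate}
\item[(i)] Every class in $\pic\Bb$ is movable.
\item[(ii)] Suppose that $\kappa$ is infinite, that $\Delta=\langle\sigma\rangle$ and that
\begin{equation}\label{dim}
\dim\pic^0_{X/\kappa}>\dim\pic^0_{(X/\Delta)/\kappa}.
\end{equation}
Then $(2-\sigma-\sigma^{-1})\pic\Bb$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The curve, the action and a given class $c$ descend to a finite subfield of $\kappa$, so we may assume that $\kappa$ is finite. By the Chebotarev theorem for the Hilbert class field (\cite{ros}, Chapter 9), each class of $\pic\Bb$ contains a set of primes of positive Dirichlet density. The primes with nontrivial stabilizer in $\Delta$ have density zero, since almost all of them have residue degree at least $2$ over $\Bb^\Delta$. Choose primes $\fa\in c$ and $\fa'\in-c$ with trivial stabilizers and in different $\Delta$-orbits. A generator $\bar b$ of $\fa\fa'$ has the required properties.

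(ii) Let $P$ be the abelian variety $\pic^0_{X/\kappa}$. Finite extensions of $\kappa$ have trivial Brauer group, so $P(\kappa)$ is a subgroup of $\pic X$. It is a torsion group. The kernel of $P(\kappa)\to\pic\Bb$ lies in the group generated by the finitely many points at infinity, and is therefore finite.

If $\sigma$ acted trivially on $P$, then multiplication by $\#\Delta$ on $P$ would factor through $\pic^0_{(X/\Delta)/\kappa}$, contradicting \eqref{dim}. Thus $\sigma\neq1$ on $P$. As $\sigma$ has finite order, the endomorphism $\varphi=2-\sigma-\sigma^{-1}=-\sigma^{-1}(1-\sigma)^2$ is nonzero. For large finite subfields $\kappa_1\subset\kappa$, Weil's estimates show that
$$
\#\varphi(P(\kappa_1))=\#P(\kappa_1)/\#(\ker\varphi)(\kappa_1)
$$
is bounded below by a positive constant times $(\#\kappa_1)^{\dim\varphi(P)}$. Hence $\varphi(P(\kappa))$ is infinite, and so is its image in $\pic\Bb$.
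\end{proof}

\begin{corollary}\label{infinite}
Assume {\rm(H1)--(H3)} and the hypotheses of Lemma {\rm\ref{prym}(ii)}. Suppose that, for some root $\alpha$,
\begin{equation}\label{root}
\sum_{\delta\in\Delta}\langle\alpha,\delta\alpha^\vee\rangle\,\delta=2-\sigma-\sigma^{-1}\quad\text{in }\bz[\Delta].
\end{equation}
Then $\Csc(G)$ is infinite.
\end{corollary}

\begin{proof}
Apply Theorem \ref{reduction}(ii) with $\lambda=\alpha^\vee$. Every element of the infinite group $(2-\sigma-\sigma^{-1})\pic\Bb$ occurs as a coordinate of an orbit in ${\rm sp}(\Csc(G))$, and each orbit has only finitely many coordinates.
\end{proof}

\section{Curves over finitely generated fields}

Let $k$ be a finitely generated field of Kronecker dimension $d\geq2$, let $C$ be a smooth geometrically integral curve over $k$ and set $K=k(C)$. In this Section $V$ is the geometric set of places. Let $Y$ be a regular integral scheme of finite type over $\bz$ with function field $k$, and let $\cO_0$ be its local ring at a closed point. Write $\kappa_0$ for the finite residue field, $p$ for its characteristic and $s_1,\dots,s_d$ for a regular system of parameters.

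The following lemma is where we use that $k$ is not a global field.

\begin{lemma}\label{valuation}
Let $\kappa$ be an infinite algebraic extension of $\kappa_0$. There exists a real valuation $w$ of $k$ which dominates $\cO_0$, whose residue field is $\kappa$, and whose value group is free on $w(s_1),\dots,w(s_{d-1})$.
\end{lemma}

\begin{proof}
Let $\widehat\cO$ be the completion of the local ind-\'etale extension of $\cO_0$ with residue field $\kappa$. It is regular with parameters $s_1,\dots,s_d$. Enumerate $\kappa^*$ as $a_1,a_2,\dots$, and let $[a_i]\in\widehat\cO$ be the root of unity of order prime to $p$ which lifts $a_i$. The ring
$$
\Omega=\widehat\cO\Big/\Big(s_d-\sum_{i\geq1}[a_i]s_1^i\Big)
$$
is regular local with parameters $s_1,\dots,s_{d-1}$. Give these parameters positive real weights which are linearly independent over $\bq$. The resulting monomial valuation $w$ dominates $\Omega$, its residue field is $\kappa$, and its value group is free on the weights.

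Let $k_1$ be the fraction field of the image of $\cO_0$ in $\Omega$ and let $\widehat k_1$ be its completion at $w$. Suppose that $[a_j]\in\widehat k_1$ for $j<i$. Then $s_1^{-i}\big(s_d-\sum_{j<i}[a_j]s_1^j\big)$ lies in $\widehat k_1$ and reduces to $a_i$. By Hensel's lemma, $[a_i]\in\widehat k_1$. By induction, the residue field of $k_1$ is all of $\kappa$.

It remains to show that $\cO_0\to\Omega$ is injective. If it is not, then $k_1$ has Kronecker dimension at most $d-1$. If $k_1$ has characteristic $p$, let $k_2=\mathbb F_p(s_1,\dots,s_{d-1})$. If $k_1$ has characteristic zero, let $k_2$ be generated over $\bq$ by $d-2$ of these elements, chosen so that their values and $w(p)$ are linearly independent. In both cases the independence of the values shows that $k_2$ has Kronecker dimension $d-1$ and residue field $\mathbb F_p$. So $k_1/k_2$ is finite, and $k_1$ has finite residue field. This is a contradiction.
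\end{proof}

Now suppose given the following data.
\begin{enumerate}
\item[(D1)] A smooth $\cO_0$-algebra $A_0$ with geometrically integral fibers such that, with $R=A_0\otimes k$, the scheme $\spec R$ is an open subset of $C$.
\item[(D2)] A finite \'etale Galois $A_0$-algebra $B_0$ with cyclic group $\Delta=\langle\sigma\rangle$ of order $n\geq2$. We set $R'=B_0\otimes k$.
\item[(D3)] An infinite algebraic extension $\kappa$ of $\kappa_0$ such that $B_0\otimes\kappa$ is a domain, and such that the smooth completion $X$ of its spectrum satisfies \eqref{dim}.
\end{enumerate}
All tensor products here are over $\cO_0$. We attach two kinds of groups to these data.

\smallskip
(a) {\it Quadratically split forms.} Suppose that $n=2$. Let $G_0$ be a split semisimple group of rank $r$, where $1\leq r<d$, with simple roots $\alpha_1,\dots,\alpha_r$. Let $\theta$ be a Chevalley involution of $G_0$. It inverts the split maximal torus and sends $E_\alpha$ to $\pm E_{-\alpha}$. Let $\tau$ be the $k$-point of the adjoint torus with $\alpha_i(\tau)=s_i$ for all $i$. Then $\Int(\tau)\circ\theta$ is an involution of $G_0$ defined over $k$. Let $G$ be the twist of $G_0$ along $R'/R$ by this involution. Twists of this kind were used for another purpose by Chernousov and Serre \cite{cs}.

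\smallskip
(b) {\it Cyclic algebras.} Let $\Lambda=\bigoplus_{i=0}^{n-1}j^iR'$, where $j^n=s_1$ and $jf=\sigma(f)j$ for $f\in R'$. This is an Azumaya $R$-algebra. Let $G={\rm PGL}_1(\Lambda)$.

\begin{proposition}\label{criterion}
In both cases, $\Csc(G)$ is infinite over every nonempty affine open subset of $\spec R$. Every connected reductive $K$-group with the same adjoint group as $G_K$ has permanently infinite class set.
\end{proposition}

\begin{proof}
Let $w$ be given by Lemma \ref{valuation}. Write $\cO$ for its valuation ring, $\fm$ for the maximal ideal and $\Gamma$ for the value group. A smooth algebra with geometrically integral fibers is projective as a module (\cite{rg}, Part I, Proposition 3.3.1). Hence $B_0$ is a projective $\cO_0$-module, and $B=B_0\otimes\cO$ is a free $\cO$-module. For $f\in R'$, let $w(f)$ be the least valuation of a coordinate of $f$ in an $\cO$-basis of $B$. Then $B=\{w\geq0\}$ and $\fm B=\{w>0\}$. The quotient $\Bb=B_0\otimes\kappa$ is a domain, so $w$ is multiplicative. Thus $R'$ is a domain, and $w$ extends to a $\Delta$-invariant valuation of its fraction field $L$ with value group $\Gamma$. This proves (H1) and (H2).

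We verify (H3) and \eqref{root}. In case (a), $\sigma$ acts on $X_*(T)$ by $-1$, which gives $X_*(T)^\Delta=0$ and \eqref{root}. Since $\sigma E_\alpha=\pm\alpha(\tau)^{-1}E_{-\alpha}$, the norm $\nu_x$ is invariant for the point $x$ defined by
$$
\alpha(x)=-\tfrac12\,w(\alpha(\tau)).
$$
If $\alpha=\sum n_i\alpha_i$, then $w(\alpha(\tau))=\sum n_iw(s_i)$. The integers $n_i$ are not all even, because $\alpha$ is primitive. As $r\leq d-1$, it follows that $\alpha(x)\notin\Gamma$.

In case (b), left multiplication on the basis $1,j,\dots,j^{n-1}$ identifies $\Lambda\otimes_RR'$ with $M_n(R')$. Let $\Pi$ be the matrix of $j$. Then $\sigma$ acts on matrices as $\Int(\Pi^{-1})$ composed with its action on the entries. It preserves the diagonal torus $T$ and permutes the standard characters $\chi_0,\dots,\chi_{n-1}$ cyclically. This gives $X_*(T)^\Delta=0$, and \eqref{root} for $\alpha=\chi_0-\chi_1$. Give the basis vector $j^i$ the weight $iw(s_1)/n$. Then $\Pi$ shifts the resulting norm on $L^n$ by a constant. So $\nu_x$ is invariant for
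$$
(\chi_i-\chi_l)(x)=(i-l)\,w(s_1)/n,
$$
and these numbers lie outside $\Gamma$ when $i\neq l$.

Now let $f\in R$ be nonzero. After multiplying by an element of $k^*$, we may assume that $w(f)=0$. Replacing $R$ by $R[1/f]$ replaces $\Bb$ by $\Bb[1/\bar f]$ and does not change $X$. All hypotheses of Corollary \ref{infinite} therefore hold for $\Gad$ over $R[1/f]$. The proposition follows from that corollary and Lemma \ref{shrink}.
\end{proof}

\begin{theorem}\label{main}
Every split semisimple group of rank $r$, where $1\leq r<d$, has a $K$-form with permanently infinite class set. If $C$ is projective of positive genus, the form can be taken to be defined over $k$.
\end{theorem}

\begin{proof}
By Proposition \ref{criterion}(a), it suffices to find data (D1)--(D3) with $n=2$. After shrinking $Y$, a nonempty affine open subset of $C$ extends to a smooth affine $Y$-scheme with geometrically integral fibers. Any closed point of $Y$ then provides $\cO_0$ and $A_0$.

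Let $F$ be the fraction field of $A_0\otimes\kappa_0$. By weak approximation, there exists a separable quadratic polynomial over $F$ which is Eisenstein at three given places. It defines an extension of $F$ with constant field $\kappa_0$. By the Riemann--Hurwitz formula, this extension has larger genus than $F$. After rescaling the variable, we may assume that the polynomial is monic with coefficients in $A_0\otimes\kappa_0$. Lift it to a monic polynomial over $A_0$, invert the discriminant, and let $B_0$ be the algebra obtained by adjoining a root. The fibers of $A_0$ remain nonempty, since smooth morphisms are open and the closed fiber remains nonempty. We take for $\kappa$ an algebraic closure of $\kappa_0$.

Suppose next that $C$ is projective of genus $g>0$. We may assume that it extends to a smooth projective curve over $\cO_0$. Let $\spec A_0$ be an affine open subset of this curve which meets the closed fiber. Let $\cO_0'$ be a local quadratic \'etale $\cO_0$-algebra and set $B_0=A_0\otimes\cO_0'$. Let $\kappa$ be the union of the extensions of $\kappa_0$ of odd degree. Then $B_0\otimes\kappa$ is a domain, and \eqref{dim} reads $2g>g$. The resulting form is visibly defined over $k$.
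\end{proof}

\begin{theorem}\label{cyclic}
Let $v$ be a divisorial valuation of $k$ with uniformizer $t$. Let $k'/k$ be a cyclic extension of degree $n\geq2$, with group $\langle\sigma\rangle$, in which $v$ is unramified and inert. Set $D=(k'/k,\sigma,t)$. If $C$ is projective of positive genus and has good reduction at $v$, then ${\rm SL}_1(D)$, ${\rm GL}_1(D)$ and ${\rm PGL}_1(D)$ have permanently infinite class sets over $K$.
\end{theorem}

\begin{proof}
Choose a model $Y$ on which $v$ is a prime divisor $Z$. After shrinking $Y$ around the generic point of $Z$, we may assume the following: $Y$ and $Z$ are regular, $Z$ is defined by $t$, the curve $C$ extends to a smooth projective $Y$-curve, and $k'$ extends to a finite \'etale Galois cover $Y'\to Y$. The preimage of $Z$ in $Y'$ is connected because $v$ is inert.

Since $\dim Z=d-1\geq1$, the Chebotarev theorem for schemes of finite type over $\bz$ \cite{ser} provides a closed point of $Z$ with Frobenius element $\sigma$. Let $\cO_0$ be the local ring of $Y$ at this point. We may take $s_1=t$. Choose $A_0$ as in the second part of the previous proof, and let $B_0$ be its pullback to $Y'$. Let $\kappa$ be the union of the extensions of $\kappa_0$ of degree prime to $n$. Then $B_0\otimes\kappa$ is a domain, and \eqref{dim} reads $ng>g$, where $g$ is the genus of $C$. Now apply Proposition \ref{criterion}(b).
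\end{proof}

\begin{corollary}
Let $D$ and $C$ be as in Theorem {\rm\ref{cyclic}}. For every nonempty affine open subset $U$ of $C$, the ring $\Lambda=D\otimes_kk[U]$ has infinitely many pairwise nonisomorphic stably free right ideals.
\end{corollary}

\begin{proof}
The set $C({\rm GL}_1(\Lambda))$ classifies locally free right $\Lambda$-modules of rank one, and its subset $\Csc({\rm GL}_1(\Lambda))$ is infinite. So it suffices to show that $g\Lambda$ is stably free when the adele $g$ has reduced norm one. Choose a nonzero $f\in k[U]$ with $fg\Lambda\subset\Lambda$. The Azumaya algebra $\Lambda$ has one simple module at each closed point, and the local length of $\Lambda/fg\Lambda$ is determined by the valuation of the reduced norm of $fg$. Hence $\Lambda/fg\Lambda$ and $\Lambda/f\Lambda$ have the same composition factors. As $\Lambda$ is hereditary, $[g\Lambda]=[\Lambda]$ in $K_0(\Lambda)$.
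\end{proof}

\begin{examples}\indent
\begin{enumerate}
\item[(a)] Let $k=\bq(s)$, let $v$ be the Gauss extension of the $2$-adic valuation and let $C$ be the elliptic curve $y^2+y=x^3$. Take $k'=k(\sqrt{-3}\,)$ and $t=-2$. Then $D=(-3,-2)\simeq(-1,-1)$ is the algebra of Hamilton quaternions, and ${\rm PGL}_1(D)={\rm SO}_3$. Thus the spinor genus of the sum of three squares contains infinitely many classes over every nonempty affine open subset of $C$.
\item[(b)] Let $k=\bq(s)$, $K=k(x)$ and $D=(x^4+1,s)$. Proposition \ref{criterion}(b) applies to the local ring of $\bz[s]$ at $(s,3)$, with $s_1=s$, because $y^2=x^4+1$ has genus one in characteristic $3$. So ${\rm SL}_1(D)$ has infinite class set over $k[x]$ and over each ring $k[x,1/f]$. It therefore fails strong approximation over all these rings, although it is split at infinity. In particular, it is an indefinite spin group of the kind asked for in \cite{hlt}, Remark 4.3.
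\end{enumerate}
\end{examples}

\begin{remarks}\label{limits}\indent
\begin{enumerate}
\item[(a)] In Theorem \ref{main} the inequality $r<d$ can be weakened. It is enough that some homomorphism from the root lattice to $(\bz/2)^{d-1}$ vanish on no root. One lifts it to a homomorphism $\tau$ into the group generated by $s_1,\dots,s_{d-1}$ and argues as before. For type $E_8$, dividing the root lattice modulo $2$ by a maximal totally singular subspace shows that $d\geq5$ suffices.
\item[(b)] If $k$ is a global field, then its nontrivial valuations have finite residue fields. Theorem \ref{reduction} still gives lower bounds for class numbers, but $\pic\Bb$ is finite and vanishes after shrinking the curve. Our method therefore does not decide Condition (T) for two-dimensional global fields.
\end{enumerate}
\end{remarks}

\section{Divisorial sets of places}

For ${\rm GL}_n$, the divisorial class set classifies reflexive modules. In dimension at least three these can be singular at any prescribed closed point. The proof below extends this familiar observation to all reductive groups other than tori, including the anisotropic ones.

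\begin{theorem}\label{divisorial}
Let $K$ be a finitely generated field of Kronecker dimension at least $3$, let $V$ be a divisorial set of places of $K$ and let $G$ be a connected reductive $K$-group. If $G$ is a torus, then it satisfies Condition {\rm(T)}. Otherwise, it has permanently infinite class set.
\end{theorem}

\begin{proof}
The first assertion is \cite{rr2}, Proposition 3.1. Suppose that $G$ is not a torus. Let $S=\spec R$ be a regular affine model of $K$ over which $G$ is reductive, and over which $\Gad$ has a maximal torus $T$ split by a connected finite \'etale Galois algebra $R'$. Every sufficiently small nonempty affine open subset of a model of $K$ has these properties. By Lemma \ref{shrink}, it suffices to show that $\Csc(\Gad)$ is infinite over $S$.

By \eqref{lattice}, the locus where $M(g)$ is not locally free depends only on the class of $g$. It is a proper closed subset of $\spec R'$. The closed points of $\spec R'$ with trivial stabilizer in $\Delta$ are Zariski dense \cite{ser}. So it suffices to find, for each such point $y$, an adele $g\in\Gtil(\bA_S)$ such that $M(g)$ is not free at $y$.

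Let $\cO=R'_y$. Choose $a,b,c\in R'$ which form part of a regular system of parameters of $\cO$, with $a$ a unit at the other points of the orbit of $y$. Let $\fP$ be the height one prime of $R'$ with $\fP\cO=a\cO$, and let $v$ be the prime of $R$ below it. If $\delta\fP$ is contained in $y$, then $a$ vanishes at $\delta^{-1}y$, whence $\delta=1$. Thus $K_v=L_\fP$, and $\fP$ is the only prime above $v$ which is contained in $y$. Fix a root $\alpha$. Let $g_v=u_\alpha(b/ac)$, and let all other components of $g$ be $1$. The reflexive $\cO$-module $M=M(g)_y$ satisfies
$$
M[1/a]=\fg\otimes\cO[1/a],\qquad M[1/c]=\Ad u_\alpha(b/ac)\,(\fg\otimes\cO[1/c]),
$$
as one checks at the primes of height one.

Suppose that $M$ is free. Let $\gamma$ be the matrix of a basis of $M$ in terms of a basis of $\fg$. Then $\gamma$ is invertible over $\cO[1/a]$, and $\Ad u_\alpha(-b/ac)\,\gamma$ is invertible over $\cO[1/c]$. For $\epsilon\in\{0,1\}$, set $\cO_\epsilon=\cO/(b-\epsilon c)$. This is a regular local ring in which $a$ and $c$ are part of a regular system of parameters. The image of $\Ad u_\alpha(-\epsilon/a)\,\gamma$ is invertible over both $\cO_\epsilon[1/a]$ and $\cO_\epsilon[1/c]$, and hence over $\cO_\epsilon$.

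Now reduce modulo $(b,c)$. We find that both $\gamma$ and $\Ad u_\alpha(-1/a)\,\gamma$ become invertible matrices over $\cO/(b,c)$. So $\Ad u_\alpha(1/a)$ has entries in $\cO/(b,c)$. But $\alpha$ is primitive, so there exists $H\in X_*(T)$ with $\alpha(H)=1$, and
$$
\Ad u_\alpha(1/a)H=H-a^{-1}E_\alpha.
$$
Since $a$ is not a unit in $\cO/(b,c)$, this is a contradiction.
\end{proof}

\end{document}
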